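\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PS}{\mathcal{P}_n}
\newcommand{\ze}{\mathbf{0}_n}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cp}{\Pi^{(N,n)}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\coag}{Coag}

\begin{document}
\title{Poisson--Dirichlet genealogies through gamma variables:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siri-J\'egousse and Wences gave a criterion for the convergence of
discrete-time coalescents, and used it to study Wright--Fisher populations
whose family frequencies are proportional to the $\gamma$th powers of a
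size-biased PD$(\alpha,\theta)$ sequence, with $\alpha/2<\gamma\le\alpha$.
We reprove the criterion by a coupling and give a short, elementary
derivation of the limit genealogy in this whole range. The limit is governed
by $a=(\alpha+\theta)/\gamma$: it is the Beta$(2-a,a)$-coalescent if $a<2$,
and Kingman's coalescent otherwise. This corrects the Beta part of the
original statement, which is false for $\gamma<\alpha$. It also sharpens the
Kingman part, where we obtain the exact asymptotics of the time scale.
\end{abstract}

\section{Introduction}

The limit genealogies of neutral populations with exchangeable offspring
numbers were classified by M\"ohle and Sagitov \cite{MS}. Siri-J\'egousse and
Wences \cite{SW} extended this framework to asymmetric reproduction laws.
Their main convergence criterion, Theorem~2.1 in \cite{SW}, reduces the study
of a genealogy to that of a single generation. Their principal application,
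Theorem~5.1 in \cite{SW}, takes up most of the analysis in that paper. It
concerns family frequencies built from the $\gamma$th powers of a size-biased
Poisson--Dirichlet sequence $(\tilde V_i)$ with parameters $(\alpha,\theta)$.
These frequencies arise in exponential models of selection, and the case
$\gamma=\alpha$ was first treated by Cortines and Mallein \cite{CM17}.

In this work we treat both theorems, as Theorems~\ref{th:general}
and~\ref{th:PD} below. The first already had a short proof, and the
substantial simplification concerns the second. Part i) of the second is
false as stated in \cite{SW}, so we prove a corrected version, for all the
parameters considered there. Part ii) is recovered in a stronger form.

The proofs known to us, those of \cite{CM17,SW}, work with the sum
$\sum_{i\le N}\tilde V_i^\gamma$. After rescaling, this sum has a random
limit, which is constructed by martingale methods. Its lower tail, or its
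negative moments, must then be controlled by a separate argument. However,
the random limit comes from a factor common to all the $\tilde V_i$, and this
factor cancels in the family frequencies. Once it is removed, two
observations suffice.
\begin{enumerate}
\item \textbf{Concentration.} The total weight of the parents $2,\dots,N$
stays within bounded $L^p$ distance of a deterministic divergent sequence.
\item \textbf{An exact density.} The weight of the first parent has an
independent Pareto factor. Given everything else, its frequency therefore has
a density proportional to $x^{-a-1}(1-x)^{a-1}$ above a small cutoff. For
$a<2$ this is already the jump intensity of the Beta$(2-a,a)$-coalescent.
\end{enumerate}
The theorem then follows from Markov's inequality and dominated convergence.
No martingale limit, digamma estimate or negative moment of the normalizing
sum is needed.

The common factor is removed by a known representation of $(\tilde V_i)$
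through gamma variables. It is given by Basrak \cite[Proposition~2.2]{Basrak}
and has its roots in \cite[Lemma~4.4]{PPY}; see \cite{PT} for a finite
analogue. We include a proof. Comparing one heavy-tailed weight with a
concentrated sum is the method of Schweinsberg \cite{Sch03}, see also
\cite{HM}, and Pareto weights appear in the exponential model with perfect
selection \cite{CM18}. The idea of isolating one family in the present model
comes from \cite{CM17,SW}. Our contribution is the reduction to the two
observations above, together with the corrected statement.

Section~\ref{sec:general} contains the general criterion, and
Section~\ref{sec:criteria} two standard estimates that serve to verify it.
In Section~\ref{sec:PD} we state the Poisson--Dirichlet theorem, compare it
with \cite{SW}, and prove it.

\section{The genealogy of models with independent generations}
\label{sec:general}

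\subsection{Weak convergence by coupling}

Fix $n\ge2$. Let $\PS$ be the set of partitions of $\{1,\dots,n\}$, with
blocks ordered by their least elements, and let $\ze$ be the partition into
singletons. The partition $\coag(\pi',\pi)$ is obtained by merging those
blocks of $\pi'$ whose indices lie in a common block of $\pi$. Given i.i.d.\
exchangeable partitions $(\tilde\Pi^{(N)}_h)_{h\ge1}$ with law $P_N$ on
$\PS$, set
\[
\cp_0=\ze,\qquad \cp_h=\coag\big(\cp_{h-1},\tilde\Pi^{(N)}_h\big).
\]
Let $c_N>0$ be the probability that $1$ and $2$ share a block of
$\tilde\Pi^{(N)}_1$.

Consider a $\Xi$-coalescent on $\PS$ with generator $Q$, and write
$q(\pi)=Q(\ze,\pi)$ for $\pi\ne\ze$. We use its usual construction
\cite[Section~4.2]{Bertoin}: atoms marked $\pi$ arrive according to
independent Poisson processes of rates $q(\pi)$, and at each atom the current
state is coagulated by the mark. All our processes start from $\ze$.

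\begin{theorem}[Theorem 2.1 in \cite{SW}, after \cite{MS}]\label{th:general}
Suppose that, as $N\to\infty$,
\begin{equation}\label{eq:rates}
P_N(\pi)=c_Nq(\pi)+o(c_N)\qquad\text{for all }\pi\ne\ze .
\end{equation}
i) If $c_N\to c>0$, then $(\cp_h)_{h\ge0}$ converges weakly, in the product
topology, to the Markov chain with transition matrix $I+cQ$.\\
ii) If $c_N\to0$, then $(\cp_{\lfloor t/c_N\rfloor})_{t\ge0}$ converges weakly
in $D([0,\infty),\PS)$ to the $\Xi$-coalescent.
\end{theorem}

\begin{proof}
In case i) the transition matrices converge to $I+cQ$, so the probability of
every finite path converges.

In case ii), let $\hat\Pi^{(N)}_h$ be the mark of the first Poisson atom in
$((h-1)c_N,hc_N]$, or $\ze$ if there is none. These partitions are i.i.d.,
and equal $\pi\neq\ze$ with probability $c_Nq(\pi)+\bO(c_N^2)$. By
\eqref{eq:rates} we may couple them with the $\tilde\Pi_h^{(N)}$ so that
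$\P(\hat\Pi^{(N)}_h\ne\tilde\Pi^{(N)}_h)=o(c_N)$. For each $t$, the chains
driven by the two sequences then agree up to step $\lfloor t/c_N\rfloor$ with
probability $1-o(1)$. Almost surely, for large $N$ the atoms in $[0,t]$ lie
in distinct intervals. The rescaled chain driven by $\hat\Pi^{(N)}$ is then,
on $[0,t]$, the $\Xi$-coalescent with its jump times rounded up to multiples
of $c_N$. Hence it converges to that process almost surely in the Skorohod
topology.
\end{proof}

Call $\pi$ a \emph{$k$-merger} if it has one block of size $k\ge2$ and all
its other blocks are singletons. For $0<a<2$, the Beta$(2-a,a)$-coalescent
gives each $k$-merger the rate
\begin{equation}\label{eq:beta}
q(\pi)=\frac{\Bf(k-a,n-k+a)}{\Bf(2-a,a)},
\end{equation}
where $\Bf$ is the beta function. Kingman's coalescent gives each $2$-merger
the rate $1$. In both cases all the other rates vanish.

\subsection{Asymmetric Wright--Fisher models}

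An Asymmetric Wright--Fisher (AWF) model \cite{SW} is specified by a random
probability vector $(\eta_1,\dots,\eta_N)$ of family frequencies, drawn afresh
in each generation. We omit its dependence on $N$ from the notation. Given
this vector, each child independently picks parent $i$ with probability
$\eta_i$. Then $P_N$ is the law of the partition of $n$ children into sibling
groups, and $c_N=\E[\sum_{i=1}^N\eta_i^2]$.

\section{Two estimates for a single generation}\label{sec:criteria}

The following union bounds are standard. They also underlie Propositions~3.1
and~3.2 of \cite{SW}. Put
\[
e_N=\E\Big[\sum_{i=2}^N\eta_i^2\Big],\qquad
d_N=\E\Big[\sum_{i=1}^N\eta_i^3\Big].
\]

\begin{proposition}\label{prop:onestep}
In an AWF model we have, for $\pi\ne\ze$ and with constants depending only
on $n$,
\begin{align}
P_N(\pi)&=\bO(e_N)+\begin{cases}
\E[\eta_1^k(1-\eta_1)^{n-k}]&\text{if $\pi$ is a $k$-merger},\\
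0&\text{if $\pi$ is not a merger},\end{cases}\label{eq:one}\\
P_N(\pi)&=\bO(d_N)+\begin{cases}
c_N&\text{if $\pi$ is a $2$-merger},\\
0&\text{otherwise}.\end{cases}\label{eq:pair}
\end{align}
\end{proposition}

\begin{proof}
Outside an event of probability at most $\binom n2e_N$, no two children share
a parent other than the first. This gives \eqref{eq:one}.

Next, take two different pairs of children. The probability that each is a
pair of siblings is $d_N$ if they overlap. If they are disjoint, it is
$\E[(\sum_i\eta_i^2)^2]\le d_N$, by the Cauchy--Schwarz inequality. Thus,
outside an event of probability $\bO(d_N)$, there is at most one pair of
siblings. This gives \eqref{eq:pair}.
\end{proof}

\section{Poisson--Dirichlet frequencies and selective evolution}\label{sec:PD}

Let $0<\alpha<1$ and $\theta>-\alpha$. A size-biased pick from the
PD$(\alpha,\theta)$ distribution is given by the stick-breaking formula
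\cite{PY}
\[
\tilde V_i=Y_i\prod_{j<i}(1-Y_j),
\]
where the $Y_i$ are independent and $Y_i$ is
Beta$(1-\alpha,\theta+i\alpha)$. We study the AWF model with
\begin{equation}\label{eq:model}
\eta_i=\frac{\tilde V_i^\gamma}{\sum_{j=1}^N\tilde V_j^\gamma},
\qquad 1\le i\le N,
\end{equation}
where $\alpha/2<\gamma\le\alpha$. Throughout this section,
\[
\kappa=\frac\gamma\alpha\in\Big(\frac12,1\Big],\qquad
r=1+\frac\theta\alpha>0,\qquad
a=\frac r\kappa=\frac{\alpha+\theta}\gamma,\qquad
u_N=\sum_{i=1}^Ni^{-\kappa}.
\]
Note that $u_N\to\infty$. We define two constants, the second only when $a>2$:
\[
K=\frac{\Gamma(1+\theta)\,\Gamma(1-\alpha)^{a-1}}
        {\kappa\,\Gamma(r)\,\Gamma(1+\gamma-\alpha)^a},\qquad
D=\frac{\Gamma(1-\alpha)\Gamma(1+2\gamma-\alpha)}{\Gamma(1+\gamma-\alpha)^2}
  \sum_{j=0}^\infty\frac{\Gamma(r+j-2\kappa)}{\Gamma(r+j)}.
\]

\begin{theorem}\label{th:PD}
In the model \eqref{eq:model}, the process
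$(\cp_{\lfloor t/c_N\rfloor})_{t\ge0}$ converges weakly in
$D([0,\infty),\PS)$ as $N\to\infty$.\\
i) If $a<2$, then $c_N\sim K\,\Bf(2-a,a)\,u_N^{-a}$ and the limit is the
Beta$(2-a,a)$-coalescent.\\
ii) If $a=2$, then $c_N\sim Ku_N^{-2}\log u_N$, and if $a>2$, then
$c_N\sim Du_N^{-2}$. For all $a\ge2$ the limit is Kingman's coalescent.
\end{theorem}

\subsection{The original statement and exponential models}

Theorem~5.1 in \cite{SW} divides the parameters according to $r$ rather than
$a$. We always have $a\ge r$, with equality exactly when $\gamma=\alpha$.

For $\theta\ge\alpha$, it asserts convergence to Kingman's coalescent, with
$c_N=\bO(u_N^{-2}\log u_N)$ if $\theta=\alpha$ and $c_N=\bO(u_N^{-2})$ if
$\theta>\alpha$. All of this is contained in part ii) above.

For $\theta<\alpha$, it asserts convergence to the Beta$(2-r,r)$-coalescent,
with $c_N\sim(1-\theta/\alpha)\,\ell_{\alpha,\theta,\gamma}^{-1}u_N^{-r}$ for
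an explicit constant $\ell_{\alpha,\theta,\gamma}$. When $\gamma=\alpha$ we
recover this limit and this order of magnitude. Moreover
$\ell_{\alpha,\theta,\alpha}^{-1}=K$, and only the factor $1-\theta/\alpha$
must be replaced, by $\Bf(1-\theta/\alpha,1+\theta/\alpha)$. When
$\gamma<\alpha$ the assertion fails. Indeed, by Theorem~\ref{th:PD} we have
$c_N=o(u_N^{-r})$, and in the limit three blocks merge all at once at rate
$\max(1-a/2,0)$, which is smaller than $1-r/2$. The discrepancy originates in
the substitution $u=(1-y)^\gamma\zeta$ at the start of the proof in
\cite{SW}. It transforms $(1-y)^{\alpha+\theta-1}dy$ into
$\gamma^{-1}\zeta^{-a}u^{a-1}du$, whereas the formula given there has $r$ in
place of $a$.

This affects the $(N,\beta,\kappa)$-exponential model, with $\beta>1$ and
$1/2<\kappa\le1$. In \cite[Proposition~5.2]{SW}, following \cite{CM17}, its
genealogy is identified with that of \eqref{eq:model} for $\alpha=1/\beta$,
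$\theta=0$ and $\gamma=\kappa/\beta$. For these parameters $a=1/\kappa$. Thus,
for $\kappa<1$, the limit is the Beta$(2-1/\kappa,1/\kappa)$-coalescent on a
time scale of order $N^{(1-\kappa)/\kappa}$, and not the Bolthausen--Sznitman
coalescent of \cite[Theorem~5.3]{SW}. The corrected limit and time scale match
those found for $\beta=\infty$ in \cite[Theorem~1.1]{CM18}. Nothing in this
subsection is used in the proofs.

\subsection{Gamma variables associated to the Poisson--Dirichlet distribution}

We use two classical facts. The first is the beta--gamma identity: if $G$ and
$G'$ are independent Gamma$(s)$ and Gamma$(t)$ variables of unit scale, then
$G/(G+G')$ and $G+G'$ are independent, with laws Beta$(s,t)$ and
Gamma$(s+t)$. In particular, a product of independent Beta$(s,t)$ and
Gamma$(s+t)$ variables is Gamma$(s)$. The second is the
Marcinkiewicz--Zygmund inequality \cite[Section~10.3]{CT}. Combined with
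Minkowski's inequality, it gives, for independent centered variables $\xi_i$
and $s\ge2$,
\begin{equation}\label{eq:MZ}
\Big\lVert\sum_i\xi_i\Big\rVert_s^2\le C_s\sum_i\norm{\xi_i}_s^2 .
\end{equation}

Let $G_1,G_2,\dots$ be Gamma$(1-\alpha)$, let $T_1$ be Gamma$(r)$, and let the
increments $T_{i+1}-T_i$, $i\ge1$, be standard exponential, all independent.
Then $T_i$ is Gamma$(r+i-1)$. Applying the beta--gamma identity repeatedly, we
see that the ratios $U_i=T_i/T_{i+1}$ are independent Beta$(r+i-1,1)$
variables, and that $U_1$ is independent of
\[
\mathcal F=\sigma(G_1,G_2,\dots;\,T_2,T_3,\dots).
\]
Define
\[
X_i=\frac{G_i^\gamma}{\E[G_1^\gamma]},\qquad W_i=X_iT_i^{-\kappa},\qquad
R_N=\sum_{i=2}^NW_i .
\]
The $X_i$ are i.i.d., with mean one and finite moments of all positive orders.

The next lemma is the known representation mentioned in the introduction. As
in \cite{Basrak}, we link it to stick-breaking by beta--gamma algebra.

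\begin{lemma}\label{le:rep}
The vector \eqref{eq:model} has the same law as
$\big(W_i/(W_1+R_N)\big)_{1\le i\le N}$.
\end{lemma}

\begin{proof}
Take an independent Gamma$(1+\theta+N\alpha)$ variable $H_{N+1}$, and set
\[
H_i=G_i+U_i^{1/\alpha}H_{i+1},\qquad Y_i=G_i/H_i,\qquad i=N,\dots,1.
\]
The variable $U_i^{1/\alpha}$ is Beta$(\theta+i\alpha,1)$. So if $H_{i+1}$ is
Gamma$(1+\theta+i\alpha)$, then $U_i^{1/\alpha}H_{i+1}$ is
Gamma$(\theta+i\alpha)$. It follows that $H_i$ is
Gamma$(1+\theta+(i-1)\alpha)$ and is independent of $Y_i$, which is
Beta$(1-\alpha,\theta+i\alpha)$. Since $(H_i,Y_i)$ is a function of
$(G_i,U_i,H_{i+1})$, backward induction shows that $H_i,Y_i,\dots,Y_N$ are
independent with these laws. Finally,
$1-Y_j=U_j^{1/\alpha}H_{j+1}/H_j$, so the stick-breaking product telescopes:
\[
Y_i\prod_{j<i}(1-Y_j)=\frac{T_1^{1/\alpha}}{H_1}\;G_iT_i^{-1/\alpha}.
\]
The first factor on the right does not depend on $i$, and cancels in
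\eqref{eq:model}.
\end{proof}

From now on we take $\eta_i=W_i/(W_1+R_N)$, and we write
$A_N=\{R_N\ge u_N/2\}$.

\begin{lemma}[Concentration]\label{le:conc}
Let $1/\kappa<p<a+1/\kappa$. Then
\[
\sum_{i\ge2}\E[W_i^p]<\infty\qquad\text{and}\qquad
\sup_N\norm{R_N-u_N}_p<\infty.
\]
Consequently $R_N/u_N\to1$ in probability, and
\begin{equation}\label{eq:conc}
\P(A_N^c)=\bO(u_N^{-p}),\qquad
\E\Big[\sum_{i=2}^N\eta_i^p\Big]=\bO(u_N^{-p}).
\end{equation}
\end{lemma}

\begin{proof}
For $s<r+i-1$ we have $\E[T_i^{-s}]=\Gamma(r+i-1-s)/\Gamma(r+i-1)$, which is
asymptotic to $i^{-s}$ as $i\to\infty$. Since $1<\kappa p<r+1$, the first
claim follows. For the second, write
\[
R_N-u_N=-1+\sum_{i=2}^N(X_i-1)i^{-\kappa}
        +\sum_{i=2}^NX_i(T_i^{-\kappa}-i^{-\kappa}).
\]
The first sum is bounded in $L^{2p}$ by \eqref{eq:MZ}, because $2\kappa>1$.
Every term of the second sum is in $L^p$. Also
$\norm{T_i-i}_{2p}=\bO(\sqrt i)$ by \eqref{eq:MZ}. Hence the bound
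$|x^\kappa-1|\le|x-1|$ at $x=i/T_i$ gives, for large $i$,
\[
\norm{T_i^{-\kappa}-i^{-\kappa}}_p
\le i^{-\kappa}\,\norm{T_i-i}_{2p}\,\norm{T_i^{-1}}_{2p}
=\bO(i^{-\kappa-1/2}).
\]
This is summable, so the second sum is bounded in $L^p$.

Markov's inequality now yields the convergence in probability and the bound
on $\P(A_N^c)$. Lastly, $\sum_{i=2}^N\eta_i^p$ is always at most $1$, and on
$A_N$ it is at most $(2/u_N)^p\sum_{i\ge2}W_i^p$.
\end{proof}

We turn to the first parent. Put $Z=X_1T_2^{-\kappa}$ and $Z_N=Zu_N/R_N$.
Then $Z_N\to Z$ in probability, and $Z_N\le2Z$ on $A_N$. Since $\kappa a=r$
and $\gamma a=\alpha+\theta$,
\[
a\,\E[Z^a]=a\,\E[X_1^a]\,\E[T_2^{-r}]
=\frac{a}{\Gamma(r+1)}\,\frac{\E[G_1^{\alpha+\theta}]}{\E[G_1^\gamma]^a}=K.
\]

\begin{lemma}[The first frequency]\label{le:first}
Let $\nu(dx)=x^{-a-1}(1-x)^{a-1}dx$ on $(0,1)$. For every measurable
$f:[0,1]\to[0,1]$,
\begin{equation}\label{eq:exact}
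u_N^a\,\E[f(\eta_1)]
=a\,\E\Big[\mathbf 1_{A_N}Z_N^a\int_{Z_N/(u_N+Z_N)}^1f\,d\nu\Big]+o(1).
\end{equation}
If moreover $\int f\,d\nu<\infty$, then
$u_N^a\,\E[f(\eta_1)]\to K\int f\,d\nu$.
\end{lemma}

\begin{proof}
We have $W_1=ZU_1^{-\kappa}$, and $\P(U_1^{-\kappa}>y)=y^{-a}$ for $y\ge1$.
The variables $Z$ and $R_N$ are $\mathcal F$-measurable, while $U_1$ is
independent of $\mathcal F$. Therefore, for $0<x<1$,
\[
\P(\eta_1>x\mid\mathcal F)
=\min\Big\{1,\Big(\frac{Z_N}{u_N}\,\frac{1-x}{x}\Big)^a\Big\}.
\]
Differentiating, we find that the conditional law of $\eta_1$ is
$(Z_N/u_N)^a\,\nu$, restricted to $x>Z_N/(u_N+Z_N)$. This proves
\eqref{eq:exact}, because $\P(A_N^c)=o(u_N^{-a})$ by \eqref{eq:conc} with
$\max(a,1/\kappa)<p<a+1/\kappa$. The last claim follows by dominated
convergence, with dominating variable $(2Z)^a\int f\,d\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{th:PD}}

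\begin{proof}
\emph{Case $a<2$.} Choose $p$ with
$\max(a,1/\kappa)<p<\min(2,a+1/\kappa)$. As $\eta_i^2\le\eta_i^p$, we get
$e_N=o(u_N^{-a})$ from \eqref{eq:conc}. By \eqref{eq:one} and
Lemma~\ref{le:first} with $f(x)=x^k(1-x)^{n-k}$,
\[
u_N^aP_N(\pi)\longrightarrow K\,\Bf(k-a,n-k+a)
\]
for every $k$-merger $\pi$, and the limit is $0$ for all other $\pi\ne\ze$.
Taking $n=k=2$ gives the asymptotics of $c_N$. Thus \eqref{eq:rates} holds
with the rates \eqref{eq:beta}, and Theorem~\ref{th:general} applies.

In the two remaining cases it is enough, by \eqref{eq:pair} and
Theorem~\ref{th:general}, to establish the asymptotics of $c_N$ and to check
that $d_N=o(c_N)$.

\medskip
\emph{Case $a=2$.} Now \eqref{eq:conc} with $p=2$ gives $e_N=\bO(u_N^{-2})$,
and Lemma~\ref{le:first} gives $\E[\eta_1^3]=\bO(u_N^{-2})$. Hence
$d_N=\bO(u_N^{-2})$. For $f(x)=x^2$, the integral in \eqref{eq:exact} is
\[
J_N=\log\Big(1+\frac{u_N}{Z_N}\Big)-\frac{u_N}{u_N+Z_N}
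\le\log u_N+\frac1{Z_N}.
\]
Thus $Z_N^2J_N/\log u_N$ tends to $Z^2$ in probability. On $A_N$ it is at most
$4Z^2+2Z$ as soon as $\log u_N\ge1$. Dominated convergence yields
$\E[\eta_1^2]\sim Ku_N^{-2}\log u_N$. The same then holds for
$c_N=\E[\eta_1^2]+e_N$, and so $d_N=o(c_N)$.

\medskip
\emph{Case $a>2$.} Choose $2<p<\min(a,3)$. Since $\kappa p<r$, we have
$\E[W_1^p]<\infty$. By Lemma~\ref{le:conc}, both $\sum_{i\ge1}W_i^2$ and
$\sum_{i\ge1}W_i^p$ are therefore integrable. Now
\[
u_N^2\sum_{i=1}^N\eta_i^2
=\Big(\frac{u_N}{W_1+R_N}\Big)^2\sum_{i=1}^NW_i^2
\longrightarrow\sum_{i\ge1}W_i^2
\]
in probability. The left side is at most $4\sum_{i\ge1}W_i^2$ on $A_N$, and
$A_N^c$ contributes $\bO(u_N^{2-p})=o(1)$ to its mean. Hence
\[
u_N^2c_N\longrightarrow\E[X_1^2]\sum_{i\ge1}\E[T_i^{-2\kappa}]=D.
\]
Finally, $d_N\le\P(A_N^c)+(2/u_N)^p\sum_{i\ge1}\E[W_i^p]=\bO(u_N^{-p})=o(c_N)$.
\end{proof}

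\end{document}
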